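\documentclass{iopart}
\usepackage{iopams}
\begin{document}

\title[Superfluidity versus coherence]{Superfluidity versus coherence in the mean-field theory of disordered lattice bosons: sharp asymptotic laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far disorder can suppress superfluidity while preserving coherence in the site-dependent mean-field theory of the Bose-Hubbard model. We prove that in dimension $d\ge2$ the superfluid fraction $f_s$ and the condensate fraction $f_c$ have the same threshold in the thermodynamic limit, and that $f_s=\exp[-f_c^{-1/d+o(1)}]$ as it is approached. The leading constants are obtained both at weak hopping and at the edge of a Mott lobe. A coherent phase without superfluidity does exist on a ring, up to a critical width whose weak-hopping asymptotics we compute.
\end{abstract}
\pacs{03.75.Lm, 05.30.Jp, 64.60.ah}
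\maketitle

Ultracold atoms in bichromatic lattices and speckle fields \cite{Fallani,White} give direct access to the disordered Bose-Hubbard (BH) model. For this model Fisher \textit{et al} predicted a Bose glass between the Mott insulator and the superfluid (SF) \cite{Fisher}. Much of the theory relies on the site-dependent mean-field, or Gutzwiller, scheme, in which the onset of superfluidity has been associated with percolation \cite{Sheshadri,Niederle}. Within this scheme Buonsante, Massel, Penna and Vezzani \cite{BMPV} simulated a trapped gas on $31^2$ sites. They found that disorder suppresses $f_s$ while $f_c$ survives, abruptly in a thin shell and gradually in a two-dimensional (2D) domain. Following \cite{BPVB}, they suggested that $f_c\neq0=f_s$ characterizes a Bose glass in the thermodynamic limit.

For binary disorder the same authors later argued that tunnelling keeps $f_s$ positive when $d>1$, whereas long insulating stretches make it vanish on a chain \cite{BMPV2}. They also related the Mott boundary to an eigenvalue problem, and observed that $f_s$ scales as the hopping raised to a percolation length. Rigorous results concern other settings. Condensation without superfluidity is known in a Gross-Pitaevskii limit of a random 1D gas \cite{KMSY}, and the phase diagram of the Gutzwiller functional was recently established in the absence of disorder \cite{FLPP}.

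In this paper we settle the question for the mean-field model of \cite{BMPV}. We show that its proposed phase exists on rings, and we find the width at which it ends. We then show that it is absent in the plane and in a wide trap, and we derive the asymptotic laws that take its place. We are not aware of earlier derivations of these laws. The physical ideas we build on are the critical-path analysis of resistor networks \cite{AHL}, tunnelling between condensed droplets \cite{Falco}, and the rare-region pictures of smeared transitions \cite{Vojta} and of vanishing stiffness in layered systems \cite{Mohan}.

With the on-site repulsion as the unit of energy, the Hamiltonian is
\begin{equation}
H=\sum_i\left[\frac12 n_i(n_i-1)-\mu_in_i\right]-T\sum_{i,j}A_{ij}a_i^\dag a_j .
\end{equation}
Here $A$ is the adjacency matrix, $T>0$, and $\mu_i=\mu+\Delta\xi_i-\Omega_0|\mathbf r_i|^2$, with $\xi_i$ independent and uniform on $[0,1]$. We assume $\Delta>0$ and $\mu+\Delta>0$. Except where the trap is mentioned, $\Omega_0=0$, so that $\mu_i\in I=[\mu,\mu+\Delta]$. The lattice has $M$ sites and is either the torus $\mathbb Z_L^d$, $d\ge2$, or the ring $\mathbb Z_L\times\{1,\dots,W\}$.

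The mean-field ground state minimizes $\langle H\rangle$ over product states. Its Fock amplitudes can be taken nonnegative, and the parameters $\alpha_i=\langle a_i\rangle$ satisfy
\begin{equation}\label{sc}
\alpha_i=F_i\Big(T\sum_jA_{ij}\alpha_j\Big),
\end{equation}
where $F_i(\eta)$ is the expectation of $a$ in the ground state of $n(n-1)/2-\mu_in-\eta(a+a^\dag)$. Almost surely no $\mu_i$ is an integer, and then
\begin{equation}
\chi_i=F_i'(0)=\frac{n^0_i+1}{n^0_i-\mu_i}+\frac{n^0_i}{\mu_i-n^0_i+1},\qquad n^0_i=\max(0,\lceil\mu_i\rceil).
\end{equation}
The condensate density and the response to Peierls phases $\theta B_{ij}$ are \cite{BMPV,BMPV2}
\begin{equation}\label{def}
\rho_c=\frac1M\sum_i\alpha_i^2,\qquad
\rho_s=\frac1M\min_\phi\sum_{\langle ij\rangle}\alpha_i\alpha_j(\phi_j-\phi_i+B_{ij})^2 .
\end{equation}
We take $B_{ij}$ to be the first component of the step from $i$ to $j$. The minimum over $\phi$ is the phase rearrangement of \cite{BMPV}. In the results below, $\rho_c$ and $\rho_s$ are averaged over the disorder and $L\to\infty$ is taken first. Every result holds for both the upper and the lower limit. The fractions $f_c$ and $f_s$ follow on dividing by the mean filling. The symbol $\sim$ means that a ratio tends to one.

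Our results are the following. Let $\chi_*$ be the supremum of $\chi_i$ over $\mu_i\in I$, and put $T_c=1/(2d\chi_*)$. On the torus,
\begin{equation}\label{R0}
\rho_c=\rho_s=0\ \ \textrm{for }T\le T_c,\qquad \rho_c>0,\ \rho_s>0\ \ \textrm{for }T>T_c .
\end{equation}
The behavior near $T_c$ depends on whether $I$ contains an integer $k\ge0$, at which the fillings $k$ and $k+1$ are degenerate. Let $s_k$ equal $2$, $1$ or $0$ when $k$ is inside $I$, at an end of $I$, or outside $I$. Define
\begin{equation}
b_k=\frac{s_k(k+1)}{\Delta},\qquad b=\sum_{k\ge0}b_k,\qquad b'=\sum_{k\ge0}(k+1)b_k .
\end{equation}

\textit{Case I} is the ring with $b>0$. For each $\zeta\in(0,1)$ there is $T_0>0$ such that, for all $T<T_0$ and all $W\ge1$, we have $\rho_c>0$ and
\begin{equation}\label{R1}
\rho_s=0\ \ \textrm{if }W\le\frac{1-\zeta}{(2bT)^2},\qquad
\rho_s>0\ \ \textrm{if }W\ge\frac{1+\zeta}{(2bT)^2}.
\end{equation}

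\textit{Case II} is the torus with $b>0$, where $T_c=0$. Put $\ell=\ln(1/T)$ and $\nu=2db^2T^2\ell$. As $T\to0$,
\begin{equation}\label{R2}
\rho_c\sim\frac d3\,bb'\,T^2\ell,\qquad \ln\frac1{\rho_s}\sim r_d\,\ell\,\nu^{-1/d}.
\end{equation}
The constant $r_d$ is the critical range for percolation of a Poisson process of unit intensity, when points are linked according to their $\ell^1$ distance.

\textit{Case III} is the torus with $b=0$, where $T_c>0$ is the edge of a Mott lobe. As $\epsilon=2d(1-T_c/T)$ decreases to zero,
\begin{equation}\label{R3}
\ln\frac1{\rho_c}\sim S,\qquad \ln\ln\frac1{\rho_s}\sim\frac Sd,\qquad S=\kappa_d\,\epsilon^{-d/2}\ln\frac1\epsilon .
\end{equation}
Here $\kappa_d$ is the volume of the ball whose lowest Dirichlet eigenvalue is $1$. Thus $\kappa_2=\pi j_0^2$, with $j_0$ the first zero of the Bessel function $J_0$.

The proofs begin with the single-site problem. The positive constants $c,C$ depend only on $d,\mu,\Delta$ and an upper bound for $T$, unless a subscript indicates otherwise. Error terms are taken at fixed auxiliary parameters and are uniform in large $L$.

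The function $F_i$ increases, because the single-site energy is concave in $\eta$ and has derivative $-2F_i$. Moreover $F_i(\eta)/\eta$ is strictly decreasing for $\eta>0$, for every $\mu_i$ \cite[Lemma 11]{FLPP}. With $z=\chi_i\eta$ we claim that
\begin{equation}\label{F}
z-z^2\le F_i(\eta)\le z .
\end{equation}
The upper bound follows from this monotonicity and is strict for $\eta>0$. For the lower bound, use the first-order perturbative ground state as a trial state. Its squared norm is at most $1+z^2$, so it lowers the energy by at least $\chi_i\eta^2/(1+z^2)$. The exact lowering is
\[
2\int_0^\eta F_i(\eta')\,\rmd\eta'\le2\int_0^\eta\min[\chi_i\eta',F_i(\eta)]\,\rmd\eta'=2\eta F_i(\eta)-\frac{F_i(\eta)^2}{\chi_i}.
\]
Comparison gives $(z-F_i)^2\le z^4$, as claimed.

Since the single-site energy is below that of the vacuum, $\bar n=\langle n_i\rangle\ge F_i^2$ obeys $\bar n(\bar n-1)/2-\mu_i\bar n\le2\eta\sqrt{\bar n}$. Hence $F_i\le\sqrt{\bar n}\le C(1+\eta^{1/3})$. Equation (\ref{sc}) then bounds all $\langle n_i\rangle$ and gives $\alpha_i\le\bar\alpha$ for a constant $\bar\alpha$. Comparison with the one-particle state gives $\mu_i\bar n+2\eta\sqrt{\bar n}\ge\mu_i$, so the mean filling is also bounded away from zero. Finally, (\ref{F}) and monotonicity give $F_i\ge\min(z/2,1/4)$. Therefore
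\begin{equation}\label{prop}
\alpha_i\ge c_0T\alpha_j\qquad\textrm{for neighboring }i,j,
\end{equation}
where we choose $c_0$ so that $c_0T\le1/2$. In particular, $\alpha$ vanishes either everywhere or nowhere. A positive solution of (\ref{sc}) is unique: if the ratio of two solutions had a maximum $t>1$, the inequality $F_i(t\eta)<tF_i(\eta)$ would be violated at the maximizing site.

As in \cite{BMPV2}, introduce the matrix $K_{ij}=TA_{ij}\sqrt{\chi_i\chi_j}$. By (\ref{F}), the vector $u_i=\alpha_i/\sqrt{\chi_i}$ satisfies $u\le Ku$. Let $\lambda(Q)$ be the largest eigenvalue of $K$ restricted to a set $Q$. For $0<\delta\le1$,
\begin{equation}\label{seed}
\lambda(Q)\ge1+\delta\quad\Longrightarrow\quad\max_{i\in Q}\alpha_i\ge\delta/4 .
\end{equation}
To see this, take a product of the above trial states with small parameters $z_i$. It changes the energy by $\sum_iz_i^2/\chi_i-T\sum_{ij}A_{ij}z_iz_j+O(|z|^4)$. This can be made negative when $\lambda(Q)>1$, so $\alpha>0$. Now suppose $\alpha_i<\delta/4$. By (\ref{F}), $F_i$ exceeds $\alpha_i$ at $z=(1+\delta)\alpha_i$, so (\ref{sc}) forces $(Ku)_i<(1+\delta)u_i$. If this held throughout $Q$, pairing with a nonnegative top eigenvector would give $\lambda(Q)<1+\delta$.

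We next turn local information on $\alpha$ into bounds on $\rho_s$ for the torus. Let $Q_R(x)$ be the cube of half-side $R\ge2$ centered at $x$. Suppose each site $x$ is declared good or bad according to the disorder in $Q_{5R}(x)$, and is good with probability at least $p_0$. Choose a rectangular grid with spacings between $R/2$ and $R$, and allow diagonal steps in grid paths. Among any $m$ grid points, at least $cm$ have independent status. Counting paths and their subsets, we can fix $p_0<1$, depending only on $d$, with the following property. The probability that some self-avoiding grid path of $m$ points from a given origin is at least half bad is at most $\rme^{-m}$.

For the lower bound, suppose each good $x$ carries a marked site. Suppose also that, whenever $x$ and $y\in Q_R(x)$ are good, their marked sites are joined inside $Q_{5R}(x)$ by a lattice path on which $\alpha\ge a$. Then
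\begin{equation}\label{low}
\rho_s\ge c\,a^2R^{2-2d}.
\end{equation}
The proof uses disjoint crossings, as in \cite{GK}. Consider a grid layer parallel to the first two axes, and cut it so that only the first direction remains periodic. This gives a cylinder with $n\ge L/R$ rows. With probability tending to one, in all layers at once, every grid path between the two rims contains at least $n/2$ good points.

Let $D(y)$ be the least number of good points on a grid path from the lower rim to $y$. Along a path, $D$ can increase only by one, and only on entering a good point. For each $1\le k\le n/2$, the good points with $D=k$ therefore block all paths between the rims. By planar duality they contain a nearest-neighbor circuit around the cylinder, and these circuits are disjoint.

Joining marked sites produces at least $c(L/R)^{d-1}$ closed lattice walks, which together use each bond at most $C$ times. Their total length is at most $CM$. Along each of them $\sum(\phi_j-\phi_i+B_{ij})=L$, whatever $\phi$ is. Two applications of the Cauchy-Schwarz inequality give
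\[
CM\rho_s\ge\sum_{\rm walks}\frac{a^2L^2}{\rm length}\ge\frac{c\,a^2L^2(L/R)^{2d-2}}{M},
\]
which is (\ref{low}).

For the upper bound, call a bond strong if $\alpha_i\alpha_j>a^2$. Suppose that, when $x$ is good, no path of strong bonds leads from $Q_R(x)$ out of $Q_{2R}(x)$. Then
\begin{equation}\label{up}
\rho_s\le C\,a^2R^2 .
\end{equation}
Indeed, let $D_i$ be the diameter of the strong cluster of $i$; diameters always refer to the maximum norm. If $D_i>4R$, every grid point within distance $R$ of the cluster is bad. Thus $\mathbb P(D_i>mR)\le C\rme^{-cm}$. With probability tending to one all $D_i<L/4$, and the complementary event is negligible because $\rho_s\le\bar\alpha^2$. On each cluster let $-\phi$ be the first coordinate measured from one of its sites. Strong bonds then contribute nothing to (\ref{def}), and any other bond contributes at most $a^2(1+D_i+D_j)^2$. Averaging proves (\ref{up}).

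We can now prove (\ref{R0}). If $T\le T_c$, the strict upper bound in (\ref{F}), applied where $\alpha$ is largest, forces $\alpha=0$. In the opposite direction, suppose a cube of side $m$ has $\lambda\ge1+\delta$ with probability at least $p$. Take $R=\lceil Cmp^{-1/d}\rceil$ and call $x$ good if $Q_R(x)$ contains such a cube. By (\ref{seed}) and (\ref{prop}), the bound (\ref{low}) applies with $a=(\delta/4)(c_0T)^{CR}$. Hence
\begin{equation}\label{both}
\rho_c\ge\frac{p\,\delta^2}{16\,m^d},\qquad \rho_s\ge\delta^2(c_0T)^{Cmp^{-1/d}}.
\end{equation}
The largest adjacency eigenvalue of a cube tends to $2d$ as the cube grows, and all its $\chi_i$ exceed any given number below $\chi_*$ with positive probability. Suitable $m$, $\delta$ and $p>0$ thus exist for every $T>T_c$.

The same construction applies to the 2D trap. Take a square lattice with side of order $\Omega_0^{-1/2}$ containing the disk $\Omega_0|\mathbf r|^2\le\mu+\Delta$, and the rotation $B_{ij}=x_iy_j-x_jy_i$. Define $f_s$ as the minimum in (\ref{def}) divided by $\sum_{\langle ij\rangle}\sqrt{\langle n_i\rangle\langle n_j\rangle}B_{ij}^2=O(\Omega_0^{-2})$. This is the current ratio of \cite{BMPV}, with each bond weighted by $B_{ij}$.

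There is a square with side of order $\Omega_0^{-1/2}$ in which the range of every $\mu_i$ contains a fixed neighborhood of zero. There each bond has $K_{ij}\ge2$ with probability bounded below, so $R$ and $a$ can be chosen independent of $\Omega_0$. Replace the cylinder by an annulus in this square. We obtain of order $\Omega_0^{-1/2}$ closed walks of total length $O(\Omega_0^{-1})$, each containing a simple cycle around the hole. The circulation of $B$ on such a cycle is twice the enclosed area, which is of order $\Omega_0^{-1}$. The minimum is therefore at least of order $\Omega_0^{-2}$, and
\begin{equation}\label{trap}
\liminf_{\Omega_0\to0}\mathbb E f_s>0\qquad\textrm{for all }T>0,\ \Delta>0 .
\end{equation}

Cases I and II require two further estimates, valid for $b>0$ and $T\to0$. The first concerns resonant bonds. Near an integer $k\ge0$ one has $\chi_i=(k+1)/|\mu_i-k|+O(1)$. Hence $\mathbb P(\chi_i>y)\sim b/y$ and $\mathbb E(\chi_i;\chi_i\le y)\sim b\ln y$. Conditioning on one factor gives $\mathbb P(\chi_i\chi_j>y)\sim b^2y^{-1}\ln y$. For fixed $s>0$ and distinct bonds $e,e'$ it follows that
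\begin{equation}\label{tail}
\mathbb P(K_e>s)\sim\frac{\nu}{d\,s^2},\qquad \mathbb P(K_e>s,\ K_{e'}>s)=O(T^2)=o(\nu).
\end{equation}
For the second relation, disjoint bonds are independent, while for bonds sharing a site $i$ the probability is at most $\mathbb E[\min(1,C_sT^2\chi_i)^2]=O(T^2)$.

The second estimate concerns the decay of $\alpha$ away from these bonds. For $0<\delta\le1/4$, call $i$ active if $\sum_jK_{ij}>1-\delta$. An active site belongs either to a bond with $K>1-2\delta$ or to two bonds with $K>\delta/(2d)$. If $\alpha>0$ and $i$ is not active, then $u\le Ku$ implies
\[
\delta\,u_i\le\sum_{j:\,u_j>u_i}K_{ij}u_j .
\]
Some neighbor $j$ therefore has $u_j>u_i$ and $\alpha_i\le(2dT\chi_i/\delta)\,\alpha_j$. Iteration yields a path on which $u$ increases, and which is thus self-avoiding. If no active site lies at lattice distance less than $m$ from $i$, we obtain
\begin{equation}\label{decay}
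\alpha_i\le\bar\alpha\,\Pi_m(i),\qquad \Pi_m(i)=\max_\omega\prod_{j\in\omega}\frac{2dT\chi_j}{\delta},
\end{equation}
where $\omega$ runs over self-avoiding paths of $m$ sites starting at $i$. The factors along a path are independent and $\mathbb E\chi_j^{1/2}<\infty$. Summing over paths and using Markov's inequality gives
\begin{equation}\label{mom}
\mathbb E\,\Pi_m^{1/2}\le(C_\delta T^{1/2})^m,\qquad \mathbb P\big(\Pi_m>T^{(1-\delta)m}\big)\le(C_\delta T^{\delta/2})^m .
\end{equation}

\paragraph{Case I.}
On the ring we use these estimates with $d=2$, so that $\nu=4b^2T^2\ell$. The threshold in (\ref{R1}) is then $\nu W=\ell$. We fix $\delta$ small in terms of $\zeta$, and then take $T$ small. Positivity of $\rho_c$ follows from (\ref{seed}) applied to single bonds.

Let $\mathcal C_x$ be the sum of $\alpha_i\alpha_j$ over the bonds between columns $x$ and $x+1$. Restricting (\ref{def}) to phases that are constant on columns gives
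\begin{equation}\label{series}
W\rho_s\le\Big(\frac1L\sum_x\mathcal C_x^{-1}\Big)^{-1}.
\end{equation}
Let $G_x$ be the event that columns $x-m,\dots,x+m+1$ contain no active site, and that $\Pi_m\le T^{(1-\delta)m}$ throughout columns $x$ and $x+1$. On this event $\mathcal C_x\le W\bar\alpha^2T^{2(1-\delta)m}$.

By (\ref{mom}), the condition on $\Pi_m$ has probability at least $1/2$ for large $m$. To exclude active sites it suffices to exclude $K>1-2\delta$ on at most $2W(2m+4)$ bonds, and simultaneous values $K>\delta/4$ on at most $6W(2m+4)$ adjacent pairs. All these conditions are decreasing in the independent variables $\chi_i$. Such events are positively correlated by Harris' inequality \cite{Harris}, so (\ref{tail}) gives
\[
\mathbb P(G_x)\ge\frac12\exp\left[-\frac{(2m+4)\,\nu W}{(1-3\delta)^2}\right].
\]
The events $G_x$ have a finite range of dependence. The law of large numbers in (\ref{series}) thus yields $\rho_s\le\bar\alpha^2\rme^{-2(1-\delta)m\ell}/\mathbb P(G_x)$ as $L\to\infty$. If $\nu W<(1-\delta)(1-3\delta)^2\ell$, this bound tends to zero as $m\to\infty$. The first half of (\ref{R1}) follows.

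For the second half, pack the ring with disjoint squares of side $w=\lceil1/\delta\rceil$. By (\ref{tail}) and inclusion-exclusion, each square independently contains a bond with $K>1+\delta$ with probability at least $(1-4\delta)w^2\nu$. Let $X_x$ be the distance from column $x$ to the nearest column containing a site with $\alpha\ge\delta/4$. Since $W\ge w/\delta$ for small $T$, equation (\ref{seed}) gives
\[
\mathbb P(X_x>m)\le C_{T,W,\delta}\,\rme^{-2(1-5\delta)\nu Wm}\qquad(m<L/2).
\]
We condition on the existence of such a site, an event whose probability tends to one. By (\ref{prop}), $\alpha_{(x,1)}\ge(\delta/4)(c_0T)^{X_x+W}$. The mean of $\alpha_{(x,1)}^{-2}$ is thus bounded uniformly in $L$ as soon as $(1-5\delta)\nu W>\ell+\ln(1/c_0)$. Keeping only the first row in (\ref{def}) gives $W\rho_s\ge(L^{-1}\sum_x\alpha_{(x,1)}^{-2})^{-1}$, and Jensen's inequality completes the proof of (\ref{R1}).

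Arbitrarily long stretches without active sites occur for every $W$. They destroy superfluidity only when their resistance grows faster than their probability decays.

\paragraph{Case II.}
We begin with $\rho_s$. Take the midpoints of the bonds with $K>s$ and multiply all lengths by $\nu^{1/d}$. In a bounded region these points converge in law to a Poisson process of intensity $s^{-2}$. Indeed, the error in the Poisson approximation of a family of indicators is bounded by a constant times the sum, over dependent pairs, of the products of their probabilities and, for distinct pairs, of their joint probabilities \cite{AGG}. There are $O(1/\nu)$ bonds, so by (\ref{tail}) this error is $O(\nu+T^2/\nu)=o(1)$. For the same reason, with probability tending to one, every active site in the region lies on a bond with $K>1-2\delta$.

We use the following standard facts \cite[chapter 10]{Penrose}, \cite{PP}. Link the Poisson points in a cube of half-side $\sigma$ when their $\ell^1$ distance is at most $r$, and fix $0<\vartheta\le1$. With probability tending to one as $\sigma\to\infty$, the number of clusters of diameter at least $\vartheta\sigma$ is zero in the subcritical regime and one in the supercritical regime. These events are almost surely insensitive to small displacements of the points, so their probabilities are the limits of the lattice ones. Below, bonds are linked at distance at most $r\nu^{-1/d}$, and $R=\lceil\sigma\nu^{-1/d}\rceil$. We first take $\sigma$ large and then $T$ small.

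Let $r>r_d$, and choose $\delta$ so that the intensity $(1+\delta)^{-2}$ is supercritical. Call $x$ good if the bonds with $K>1+\delta$ form exactly one cluster of diameter at least $R$ in each of $Q_R(x)$ and $Q_{2R}(x)$. This has probability at least $p_0$. If $x$ and $y\in Q_R(x)$ are good, the large clusters of $Q_R(x)$ and $Q_R(y)$ are linked within $Q_{2R}(x)$. By (\ref{seed}), each of their bonds has an end with $\alpha\ge\delta/4$. Mark one such end in each large cluster, and join the ends of linked bonds by shortest lattice paths. Applying (\ref{prop}) from the nearer end shows that (\ref{low}) holds with
\[
a=(\delta/4)\,(c_0T)^{r\nu^{-1/d}/2+1}.
\]
Hence $\ln(1/\rho_s)\le(r+o(1))\,\ell\nu^{-1/d}$.

Now let $r<r_d$, and choose $\delta$ so that the intensity $(1-2\delta)^{-2}$ is subcritical. Put $m=\lfloor r\nu^{-1/d}/2\rfloor-2$ and $a=\bar\alpha T^{(1-\delta)m}$. Call $x$ good if three conditions hold in $Q_{4R}(x)$: every active site lies on a bond with $K>1-2\delta$; these bonds form no cluster of diameter at least $R/2$; and $\Pi_m\le T^{(1-\delta)m}$ at every site. By the preceding facts and (\ref{mom}), the probability is at least $p_0$.

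A strong bond has an end with $\alpha>a$. When $x$ is good, (\ref{decay}) places any such end in $Q_{3R}(x)$ within distance $m-1$ of an active site. A strong path from $Q_R(x)$ out of $Q_{2R}(x)$ would thus produce a chain of bonds with $K>1-2\delta$, with steps at most $2m+1$ and diameter at least $R/2$. This is excluded, so (\ref{up}) gives $\ln(1/\rho_s)\ge((1-\delta)r-o(1))\,\ell\nu^{-1/d}$. Letting $\delta\to0$ and $r\to r_d$ proves the second relation in (\ref{R2}).

We turn to $\rho_c=\mathbb E\alpha_0^2$, and define active sites with $\delta=1/4$. Configurations with no active site within distance $5$ of the origin contribute at most $C\,\mathbb E\Pi_6^{1/2}=O(T^3)$. Up to a further error $O(T^2)$, we may therefore assume that some bond with an end within this distance has $K>1/2$.

For an ordered bond $(i,j)$ in this region put $q=T^2\chi_i\chi_j$. Fix a small $\gamma>0$, and let $E_{ij}$ be the event
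\[
1/4<q<1/\gamma,\qquad T^{-\gamma}\le\chi_j\le T^{\gamma-1},\qquad \chi_l\le T^{-\gamma/2},
\]
where $l$ runs over all other sites within distance $8$ of the origin. These events are disjoint for small $T$. On $E_{ij}$ we have $\chi_i\to\infty$, so $\mu_i$ is close to an integer $k$. Given $\chi_j$, the probability of this value of $k$ together with $q>q_0$ is asymptotic to $b_kT^2\chi_j/q_0$. Integrating over $\chi_j$ shows that the distribution of $(k,q)$ on $E_{ij}$, divided by $T^2\ell$, converges to
\begin{equation}\label{meas}
(1-2\gamma)\,b\,b_k\,q^{-2}\,\rmd q .
\end{equation}
Comparison with (\ref{tail}) shows that $E_{ij}\cup E_{ji}$ exhausts the event $K_{ij}>1/2$, up to a fraction $O(\gamma)+o(1)$.

On $E_{ij}$, every site $l\ne i$ within distance $8$, including $j$, has $\alpha_l\le CT\chi_l=o(1)$. Only the $2d$ events with $i=0$ therefore contribute at order $T^2\ell$. On these events, (\ref{F}) gives $\alpha_l=T\chi_l(\alpha_0+o(1))$ for each neighbor $l$ of the origin. Since $\chi_j$ dominates the other neighbors,
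\[
z_0=T\chi_0\sum_lA_{0l}\alpha_l=q\alpha_0+o(1).
\]
At the origin the levels $k$ and $k+1$ have splitting $|\mu_0-k|\to0$, the field is $O(|\mu_0-k|)$, and all other levels stay separated by a gap. Degenerate perturbation theory reduces the problem to a $2\times2$ matrix and gives
\[
\alpha_0=z_0\left[1+\frac{4z_0^2}{k+1}\right]^{-1/2}+o(1).
\]
Every limit of $\alpha_0^2$ is thus either $0$ or, for $q>1$, the value $(k+1)(1-q^{-2})/4$. When the limit of $q$ exceeds one, zero is excluded by (\ref{seed}), because $\alpha_j=o(1)$. Integrating against (\ref{meas}) and letting $\gamma\to0$, we find
\[
\frac{\rho_c}{T^2\ell}\to2d\,b\sum_kb_k\frac{k+1}4\int_1^\infty(1-q^{-2})\frac{\rmd q}{q^2}=\frac d3\,bb' .
\]
This completes the proof of (\ref{R2}).

In 2D the $\ell^1$ balls are aligned squares. The published numerical threshold $r_2^2/2\simeq1.098$ \cite{Baker} turns (\ref{R2}) into $\ln(1/f_s)\simeq0.741\sqrt{\ln(1/T)}/(bT)$.

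\paragraph{Case III.}
When $b=0$, the susceptibility is a smooth, strictly convex function on $I$. It attains $\chi_*$ only at one or both ends, with nonzero slope. The variables $V_i=(\chi_i^{-1}-\chi_*^{-1})/T\ge0$ thus satisfy $cv\le\mathbb P(V_i\le v)\le Cv$ for small $v$. With $h=2d-A+V$ we have the matrix identity
\[
1-K=(T\chi)^{1/2}(h-\epsilon)(T\chi)^{1/2}.
\]
Let $e(Q)$ be the lowest eigenvalue of $h$ restricted to $Q$. Since $T\chi_i\ge c$,
\begin{eqnarray}
e(Q)\le(1-\delta)\epsilon\quad&\Longrightarrow\quad\lambda(Q)\ge1+c\delta\epsilon,\label{e1}\\
e(Q)\ge(1+\delta)\epsilon\quad&\Longrightarrow\quad\lambda(Q)\le1-c\delta\epsilon.\label{e2}
\end{eqnarray}

We need a Lifshitz-tail estimate of a known type \cite{BK}, whose proof we include. If $Q$ is a cube of side $\lceil\sigma\epsilon^{-1/2}\rceil$, with $\sigma$ large and $t\in[1/2,2]$ both fixed, then
\begin{equation}\label{lif}
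\ln\mathbb P\big(e(Q)\le t\epsilon\big)\sim-t^{-d/2}S .
\end{equation}
For the lower bound take $t'$ slightly below $t$, and require $V\le(t-t')\epsilon/2$ on a ball of volume $\kappa_d(t'\epsilon)^{-d/2}$. Sampling the Dirichlet ground state of this ball shows that $e(Q)\le t\epsilon$ for small $\epsilon$. The probability of the requirement is $\exp[-(t'^{-d/2}+o(1))S]$, and we let $t'\to t$.

For the upper bound, let $f$ be a normalized function on $Q$ with energy at most $t\epsilon$. Its weight outside $\Gamma=\{i\in Q:V_i\le\epsilon\ln(1/\epsilon)\}$ is at most $t/\ln(1/\epsilon)$. Rescale lengths by $\epsilon^{1/2}$, preserving the norm. Along any sequence $\epsilon\to0$, Rellich compactness gives a subsequence on which $f$ and its restriction to $\Gamma$ converge, in $L^2$ and almost everywhere, to a normalized $g$ with $\int|\nabla g|^2\le t$. The Faber-Krahn inequality states that $\{g\ne0\}$ then has volume at least $\kappa_dt^{-d/2}$. By Fatou's lemma, $|\Gamma|\ge N_\epsilon=(1-o(1))\kappa_d(t\epsilon)^{-d/2}$, uniformly in the disorder. The probability of this is at most $2^{|Q|}[C\epsilon\ln(1/\epsilon)]^{N_\epsilon}$. Since $|Q|=o(S)$, equation (\ref{lif}) follows.

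Insert (\ref{e1}) and (\ref{lif}) into (\ref{both}), with $c\delta\epsilon$ in place of $\delta$. As $\delta$ is arbitrary, we get
\[
\ln(1/\rho_c)\le(1+o(1))S,\qquad \ln\ln(1/\rho_s)\le(1+o(1))S/d .
\]

For the reverse inequalities, take smooth functions $\psi_k$ with $\sum_k\psi_k^2=1$, supported on boundedly overlapping cubes $Q^k$ of the above size. The localization identity
\[
(f,hf)=\sum_k(\psi_kf,h\psi_kf)-\sum_{\langle ij\rangle}f_if_j\sum_k[\psi_k(i)-\psi_k(j)]^2
\]
shows that $e(Q_{3R}(x))\ge\min_ke(Q^k)-C\epsilon/\sigma^2$, where the minimum is over the cubes meeting $Q_{3R}(x)$. Choose $\sigma$ so that $C/\sigma^2\le\delta$, and call $x$ good if $e(Q_{3R}(x))\ge(1+\delta)\epsilon$. For $R\ge1/\epsilon$, equation (\ref{lif}) gives
\begin{equation}\label{bad}
\mathbb P(x\textrm{ is bad})\le CR^d\exp\left[-\big((1+2\delta)^{-d/2}+o(1)\big)S\right].
\end{equation}
If $x$ is good and $i\in Q_{2R}(x)$, we can iterate $u\le Ku$ a total of $R$ times without leaving $Q_{3R}(x)$. The restriction of $K$ to this cube has norm $\lambda(Q_{3R}(x))$, so (\ref{e2}) gives
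\[
\alpha_i\le a=CR^{d/2}\rme^{-c\delta\epsilon R}.
\]

First take $R=\lceil\epsilon^{-d-2}\rceil$. Then $a^2$ is negligible compared with the right side of (\ref{bad}), and $\ln(1/\rho_c)\ge((1+2\delta)^{-d/2}-o(1))S$. Next take $R=\lceil\exp[(1+3\delta)^{-d/2}S/d]\rceil$. The probability (\ref{bad}) tends to zero, so (\ref{up}) applies and gives $\ln\ln(1/\rho_s)\ge(1-o(1))\ln R$. Letting $\delta\to0$ proves (\ref{R3}).

To conclude, Cases II and III cover every choice of $\mu$ and $\Delta$ with $\mu+\Delta>0$. In both, as $T$ decreases to $T_c$,
\begin{equation}
\frac{\ln\ln(1/f_s)}{\ln(1/f_c)}\to\frac1d .
\end{equation}
Phase rearrangement thus makes $f_s$ smaller than any power of $f_c$, but in $d\ge2$ it never makes $f_s$ vanish. The 2D suppression seen in \cite{BMPV} is a crossover, and by (\ref{trap}) a finite rotational response survives in an arbitrarily wide trap. Percolation lines defined through a numerical cutoff \cite{Niederle} may be useful estimates for the full quantum model, but the mean-field stiffness does not vanish on them. On a ring, instead, coherence without superfluidity is a true phase. When $I$ contains zero in its interior and no positive integer, as for an outermost shell with $\Delta<1$, its critical width at weak hopping is asymptotic to $(\Delta/4T)^2$.

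All these statements concern the mean-field theory. The full BH model is expected to have a Bose glass \cite{Fisher,Soyler}. Our results show that in $d\ge2$ a vanishing stiffness outside the Mott lobes requires correlations beyond product states.

\end{document}
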